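# Alternating links and cube tilings without Hajós's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greene and Owens classified the alternating links of normalized determinant one whose double branched covers bound rational homology balls. Their proof uses Donaldson's theorem, Heegaard Floer correction terms, the Hajós–Minkowski theorem on cube tilings, and an analysis of nested cycles in plane graphs. We give a short proof of the full theorem that keeps only the first of these. A double count produces a 4-cycle in the Tait graph, and a parity observation shows that the graph splits along it.

## 1. Introduction

We work in the smooth category. Let $D\subset S^2$ be a connected alternating diagram of a link $L$, chessboard-coloured as in [GO], so that all crossings look alike. Its *Tait graph* $G$ has a vertex in each black region and an edge through each crossing. The double branched cover $\Sigma(L)$ is a rational homology sphere.

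For any graph $G$ with edge set $E$, orient the edges arbitrarily and give $\mathbb R^E$ the standard inner product. A *flow* is a vector with zero boundary. We identify a directed cycle with its flow, whose entries are $0,\pm1$. Let $\Lambda(G)$ be the lattice of integer flows, and let $n$ be its rank. The *normalized determinant* of $D$ is $\det\Lambda(G)/4^n$. A *2-cube tiling lattice* is a lattice isometric to a sublattice of $\mathbb Z^n$ that meets every cube $x+\{0,1\}^n$, $x\in\mathbb Z^n$, exactly once.

The link $L$ is *$\chi$-slice* if it bounds a properly embedded surface in $D^4$ with Euler characteristic $1$ and no closed components. It is *$\chi$-ribbon* if the surface can be chosen so that the radius is a Morse function on it with no critical points of index 2.

A *composition* of coloured alternating diagrams $D_1,D_2$ is formed as follows. Remove a disc around one crossing of each, leaving tangles $T_1,T_2$. Glue the tangles along their boundary circles and add this circle as a new component $K$. The gluing and the four new crossings are chosen so that the result is alternating and its colouring extends those of $T_1$ and $T_2$.

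Let $\bigcirc$ be the crossingless diagram, and let $\infty$ be the one-crossing diagram with two black lobes. Let $\mathcal D$ be the smallest set of diagrams that contains both and is closed under composition.

**Theorem** (Greene–Owens [GO]). *Suppose that $D$ has normalized determinant $1$. The following are equivalent:*

1. *$L$ is $\chi$-ribbon;*
2. *$L$ is $\chi$-slice;*
3. *$\Sigma(L)$ bounds a rational homology ball;*
4. *$\Lambda(G)$ is a 2-cube tiling lattice;*
5. *$D$ is a connected sum of diagrams in $\mathcal D$.*

*When these hold, $D$ and $L$ are prime if and only if $D\in\mathcal D$, and $D$ is reduced if and only if it is a connected sum of diagrams in $\mathcal D\setminus\{\infty\}$.*

Here the unknot counts as prime. The statement in [GO] also assumes that a reduced alternating diagram of $L$ has normalized determinant $1$. We do not use that assumption.

### Previous work

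The only earlier proof I know is that of [GO]. Later work [BS, CSSSZ] applies the same lattice obstruction to other families of links.

For (3)⇒(4), Greene and Owens follow Greene–Jabuka [GJ]. They combine Donaldson's theorem with Heegaard Floer correction terms and Ozsváth and Szabó's computation of these for alternating links [OS].

For (4)⇒(5), they use Hajós's solution of Minkowski's conjecture [H] to obtain a triangular basis of the lattice. They show that its vectors and their differences are irreducible or rigid, and they classify such vectors in flow lattices. They then prove that the corresponding cycles are pairwise nested, establish a Helly property for nested cycles, and deduce how the cycles meet a given 4-cycle.

### What is new

The statement is theirs. The proof is simplified in three ways.

- **Hajós's theorem is replaced by one double count** over edges and faces (Lemma 2).
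- **The structure theory of bases and cycles is not needed.** The 4-cycle is twice a coordinate vector, so it meets every cycle in an even number of edges. It is therefore an edge cut, and orthogonal projection gives the induction step (Lemma 3).
- **Heegaard Floer homology is not needed.** We apply Donaldson's theorem on both sides of $\Sigma(L)$ (Section 5). The idea of this substitution comes from Greene [G2], who used it, partly at Friedl's suggestion, for two-bridge knots and for mutation.

We keep from [GO] the plan of inducting along a 4-cycle, and the band move in Section 4.

Besides textbook facts about Tait graphs and spin$^c$ structures, we quote three results.

- **Donaldson** [D]. If a closed oriented smooth 4-manifold has positive definite intersection form, then $H_2/\mathrm{torsion}$ has an orthonormal basis.
- **Donald–Owens** [DO, Proposition 2.6]. If $\det L\neq0$, the double cover of $D^4$ branched along a $\chi$-slice surface for $L$ is a rational homology ball.
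- **Menasco** [Me]. A connected, reduced, prime alternating diagram represents a prime link. This is used only for the assertion that $L$ is prime.

The implication (1)⇒(2) is trivial, and (2)⇒(3) is the result of Donald and Owens. We prove the other three.

## 2. Finding a 4-cycle

In Sections 2 and 3, graphs are drawn in $S^2$ and may be disconnected. Say that $G$ *tiles* if $\Lambda=\Lambda(G)$ is a 2-cube tiling lattice. Equivalently, the space of real flows has an orthonormal basis $u_1,\dots,u_n$ such that

> $\Lambda\subset U:=\mathbb Zu_1+\dots+\mathbb Zu_n$, and the $2^n$ subset sums $\sum_{i\in I}u_i$ represent each class of $U/\Lambda$ exactly once.

Suppose that $G$ tiles, and fix such a basis. Note that $x\cdot u_i$ is an integer for every $x\in\Lambda$.

**Lemma 1.**

(a) *Every nonzero $x\in\Lambda$ has $|x\cdot u_i|\ge2$ for some $i$. In particular, every cycle has at least four edges.*

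(b) *Every edge $e$ that lies on a cycle has $|u_i(e)|=\frac12$ for some $i$.*

*Proof.* (a) Otherwise $x$ is the difference of two distinct subset sums, which would then lie in the same class. The length of a cycle is its squared norm.

(b) There are no loops, so no nonzero flow is supported on one edge. Hence $|u_i(e)|<1$ for all $i$. Since $e$ lies on a cycle, some $u_i(e)$ is nonzero. So $x\mapsto\exp(2\pi\sqrt{-1}\,x(e))$ is a nontrivial character of $U/\Lambda$. Summing it over the subset sums gives
$$\prod_{i=1}^n\Bigl(1+\exp\bigl(2\pi\sqrt{-1}\,u_i(e)\bigr)\Bigr)=0,$$
so one factor vanishes. ∎

The character sum in (b) is a classical device for factorizations of abelian groups; see [SS].

**Lemma 2.** *If $n\ge1$, then $2u_i$ is a directed 4-cycle for some $i$.*

*Proof.* Delete the edges that lie on no cycle, since all flows vanish there. Let $m$ edges remain. There are $n+1$ faces, and each edge separates two different faces. Identify each face $F$ with its oriented boundary, a nonzero integer flow. Then $\sum_F F=0$ and $\sum_F F\cdot F=2m$. Every directed cycle is the sum of the faces on its left.

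Put
$$h_i=\#\{e:|u_i(e)|=\tfrac12\},\qquad b_i=\#\{F:|F\cdot u_i|\ge2\},\qquad q_i=\sum_F(F\cdot u_i)^2 .$$
Lemma 1 gives $\sum h_i\ge m$ and $\sum b_i\ge n+1$. Orthonormality gives $\sum q_i=2m$. Therefore
$$\sum_{i=1}^n(2h_i+2b_i-q_i)\ge 2n+2,$$
and some term exceeds $2$. Fix that index and drop it from the notation, so that
$$q<2h+2b-2. \tag{$*$}$$

We claim that $h\ge4$. This proves the lemma: since $u\cdot u=1$, the flow $2u$ is then $\pm1$ on four edges and zero elsewhere, and there are no cycles shorter than four.

Suppose that $h\le3$, so that $q<2b+4$. The integers $F\cdot u$ sum to zero and are not all zero. If $b\ge2$, then $q\ge4b\ge2b+4$. If $b=1$, then $q\ge4+1+1=2b+4$. So $b=0$ and $q<4$. The nonzero numbers $F\cdot u$ are therefore a single $+1$ and a single $-1$. It follows that $h=3$, by $(*)$, and that $C\cdot u\le1$ for every directed cycle $C$.

By repeatedly subtracting cycles, write $u=\sum t_jC_j$, where $t_j>0$ and each cycle $C_j$ runs in the direction of $u$. Then
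$$C_j\cdot u=\sum_{e\in C_j}|u(e)|$$
is a positive integer, so it equals $1$. Hence $\sum t_j=u\cdot u=1$. Also, since $C_j$ has more than two edges, it contains at most one of the three edges with $|u(e)|=\frac12$. Adding $|u(e)|$ over these three edges gives $\frac32\le\sum t_j=1$, a contradiction. ∎

## 3. Splitting along the 4-cycle: (4)⇒(5)

Renumber so that $C=2u_n=e_1+e_2+e_3+e_4$ is a 4-cycle, where $e_k$ runs from $v_k$ to $v_{k+1}$, with indices mod 4. Let $H$ be the component of $G$ containing $C$.

For every cycle $x$, the number $x\cdot C=2(x\cdot u_n)$ is even. So every cycle uses an even number of edges of $C$. Sort the vertices of $H$ by the parity of the number of edges of $C$ on a path from $v_1$. This shows that
$$H-\{e_1,e_2,e_3,e_4\}=J_1\sqcup J_2,\qquad v_1,v_3\in J_1,\quad v_2,v_4\in J_2 .$$
Form the plane graph $H_1$ from $J_1$ by adding an edge $f_1$ from $v_1$ to $v_3$, drawn along $e_1e_2$. Form $H_2$ from $J_2$ by adding an edge $f_2$ from $v_2$ to $v_4$, drawn along $e_2e_3$. Let $G'$ be $G$ with $H$ replaced by disjoint copies of $H_1$ and $H_2$.

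**Lemma 3.** *The graph $G'$ tiles, and $\Lambda(G')$ has rank $n-1$.*

*Proof.* Let $\rho$ be the linear map that sends $f_1\mapsto e_1+e_2$ and $f_2\mapsto e_2+e_3$ and fixes the other edges. It preserves boundaries. A flow $x$ on $G$ carries no net amount from $J_1$ to $J_2$, so
$$x(e_1)+x(e_3)=x(e_2)+x(e_4).$$
Hence $\rho$ maps $\Lambda(G')$ onto the set of integer flows on $G$ that vanish on $e_4$. Thus $\Lambda=\rho\Lambda(G')+\mathbb ZC$.

Let $\pi$ be the orthogonal projection onto $u_n^\perp$. The vectors
$$\pi\rho f_1=\tfrac12(e_1+e_2-e_3-e_4),\qquad \pi\rho f_2=\tfrac12(-e_1+e_2+e_3-e_4)$$
are orthonormal, and $\pi\rho$ fixes the other edges. So $\pi\rho$ is an isometry from $\Lambda(G')$ onto $\pi\Lambda$.

Finally, $\pi U/\pi\Lambda$ is the quotient of $U/\Lambda$ by its subgroup $\{0,u_n\}$. So the subset sums of $u_1,\dots,u_{n-1}$ represent each of its classes exactly once. ∎

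Call a plane graph $H=J_1\cup C\cup J_2$ of the above form a *composition* of $H_1$ and $H_2$ if $J_1$ and $J_2$ lie in opposite closed discs bounded by $C$. This is the Tait graph version of composition of diagrams. Indeed, the four arcs of $K$ border black regions $v_1,\dots,v_4$, lying alternately in $T_1$ and $T_2$. The four crossings on $K$ are the edges of $C$, and $f_i$ is the crossing removed from $D_i$.

So the Tait graphs of the diagrams in $\mathcal D$ form the smallest class $\mathcal G$ that contains the one-vertex graph $K_1$ and the single edge $K_2$ and is closed under composition.

**Lemma 4.** *Every $H\in\mathcal G$ is a simple graph. If $A$ is empty, a single vertex, or a pair of adjacent vertices, then $H-A$ is connected or empty.*

*Proof.* This is clear for $K_1$ and $K_2$. Let $H$ be a composition of graphs $H_1,H_2$ for which it holds. Then $H$ is simple, and opposite vertices of $C$ are not adjacent in $H$. So $C-A$ is connected and meets both $J_1$ and $J_2$.

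Since $H_1-A$ is connected, each of its vertices can be joined within it to $\{v_1,v_3\}\setminus A$. A shortest such path avoids $f_1$, so it lies in $H-A$. The same applies to $H_2$. Thus every vertex of $H-A$ is joined to $C-A$. ∎

**Proposition 5.** *If a plane graph $G$ tiles, then all its blocks belong to $\mathcal G$.*

*Proof.* We use induction on $n$. If $n=0$, then $G$ is a forest, and its blocks are copies of $K_1$ or $K_2$.

Let $n\ge1$. Each cycle lies in one block, so replacing $G$ by the disjoint union of its blocks does not change $\Lambda$. Do this, and construct $C,H,H_1,H_2$ as above. Now $H$ is loopless and connected and has no cut vertex.

The same is true of $H_1$. For suppose that $H_1-A$ is disconnected, where $|A|\le1$. Since $v_1$ and $v_3$ are adjacent in $H_1$, some component of $H_1-A$ contains neither. It is then a component of $H-A$ that misses $v_2$, which is impossible. The argument for $H_2$ is identical. So $H_1$ and $H_2$ are blocks of $G'$. By Lemma 3 and induction, they belong to $\mathcal G$, as do all blocks of $G$ other than $H$.

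It remains to check that $J_1$ and $J_2$ lie on opposite sides of $C$. By Lemma 4, $J_1$ has no edge $v_1v_3$, and $J_1-\{v_1,v_3\}$ is connected or empty. So $J_1$ lies on one side of $C$. Likewise $J_2$ lies on one side of $C$. If either has no edges, we are done.

Otherwise each $f_i$ lies on a cycle of the block $H_i$. Then $J_1$ contains a path from $v_1$ to $v_3$, and $J_2$ contains a path from $v_2$ to $v_4$. These paths are disjoint, so they lie on opposite sides of $C$. Hence $H\in\mathcal G$. ∎

A connected diagram is a connected sum of the diagrams given by the blocks of its Tait graph. So Proposition 5 proves (4)⇒(5).

We can also deduce the last sentence of the theorem from (5). By Lemma 4, each graph in $\mathcal G$ is a single block. So the summands in (5) other than $\bigcirc$ correspond to the blocks of $G$ that have edges.

The diagram $D$ is reduced exactly when no block has just one edge, that is, when no summand is $\infty$. It is prime exactly when $G$ is a single block, that is, when $D\in\mathcal D$. In that case either $D=\infty$ and $L$ is the unknot, or $D$ is reduced and $L$ is prime by Menasco's theorem.

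## 4. The ribbon surface: (5)⇒(1)

The diagrams $\bigcirc$ and $\infty$ represent the unknot. Taking boundary connected sums of surfaces shows that connected sums of $\chi$-ribbon links are $\chi$-ribbon. So it suffices to treat a composition $D$ of diagrams $D_1,D_2$ of $\chi$-ribbon links $L_1,L_2$.

Let $S\subset S^3$ be the sphere separating $T_1$ from $T_2$. The four strands cross its equator at points $p_1,\dots,p_4$, in cyclic order. Place $K$ on $S$. Since $D$ alternates, we may assume that $K$ passes above $p_1,p_3$ and below $p_2,p_4$.

In $S-K$, join $p_1$ to $p_3$ by an arc $\alpha$ in the lower hemisphere, and join $p_2$ to $p_4$ by an arc $\beta$ in the upper hemisphere. Closing $T_i$ with $\alpha\cup\beta$ restores the crossing removed from $D_i$, so it gives $L_i$.

Perform a band move on $L$ along $\alpha\times[-\varepsilon,\varepsilon]$ in a collar of $S$. Afterwards, the disc in $S$ that is bounded by $K$ and contains $\alpha$ misses the rest of the link. So $K$ is a split unknot. The rest of the link meets $S$ only at $p_2$ and $p_4$, and closing its two halves along $\beta$ gives $L_1$ and $L_2$. It is therefore a connected sum $L_1\#L_2$.

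Reversing the move, we obtain a surface for $L$ by adding one disc and one band to a $\chi$-ribbon surface for $L_1\#L_2$. The Euler characteristic is still $1$, and no maxima or closed components are created. ∎

## 5. The obstruction: (3)⇒(4)

Return to the Tait graph $G$ of $D$. Write $Y=\Sigma(L)$, $\Lambda=\Lambda(G)$ and $m=|E|$. The following construction is standard; see [GL, OwS]. We include the computation we need.

**Lemma 6.** *There is a closed oriented 4-manifold $Z=X\cup_YX'$, with $X$ and $X'$ simply connected, and an isometry $H_2(Z)\cong\mathbb Z^E$ under which $H_2(X)$ maps isomorphically onto $\Lambda$.*

*Proof.* Let $B$ and $W$ be the black and white surfaces of $D$. They deformation retract onto $G$ and its planar dual. Write $S^4=D^4_+\cup(S^3\times[-1,1])\cup D^4_-$. Let $Z$ be the double cover of $S^4$ branched along
$$(B\times\{1\})\cup(L\times[-1,1])\cup(W\times\{-1\}),$$
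with corners smoothed. The preimage $Y$ of $S^3\times\{0\}$ divides $Z$ into an upper part $X$ and a lower part $X'$.

Cutting along $B\times[0,1]$ exhibits $X$ as two 4-balls glued along a thickening of $B$. So $X$ is simply connected and $H_2(X)\cong H_1(B)=\Lambda$. A cycle $\gamma$ corresponds to the sphere $\hat\gamma$ covering the cone on $\gamma$ in $D^4_+$. The same description applies to $X'$ and $W$. Hence $Z$ is simply connected, and $b_2(Z)=b_1(B)+b_1(W)=m$.

At a crossing $e$, let $a_e\subset B\cap W$ be the vertical arc joining the two strands. The square $a_e\times[-1,1]$ meets the branch surface exactly in its boundary, so it is covered by a sphere $S_e$. These spheres are disjoint.

In $B$, the arc $a_e$ crosses $G$ once, on the edge $e$. So $S_e$ misses $\hat\gamma$ unless $\gamma$ uses $e$. In that case they meet once transversally, with sign determined by the direction of $\gamma$ along $e$. Orient $S_e$ so that $\hat\gamma\cdot S_e=\gamma(e)$ for all $\gamma$.

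The number $S_e\cdot S_e$ depends only on the picture near the crossing, which is the same for all $e$. We may compute it in the one-crossing diagram whose Tait graph is a loop $\gamma$. There $H_2(Z)$ is unimodular of rank one and $\hat\gamma\cdot S_e=1$, so $S_e\cdot S_e=\pm1$. We may assume that $Z$ was oriented to make the common sign positive. Then the $S_e$ form an orthonormal basis, and $\hat\gamma=\sum_e\gamma(e)S_e$. ∎

Now suppose that $Y$ bounds a rational homology ball $R$, oriented so that $\partial R=\partial X$. Form the closed manifolds
$$N=X\cup_Y(-R),\qquad N'=X'\cup_YR .$$
The Mayer–Vietoris sequence gives an orthogonal splitting
$$\mathbb R^E=H_2(X;\mathbb R)\oplus H_2(X';\mathbb R)=H_2(N;\mathbb R)\oplus H_2(N';\mathbb R).$$
So $N$ and $N'$ are positive definite, of ranks $n$ and $m-n$. By Donaldson's theorem, both intersection lattices have orthonormal bases. Let $u_1,\dots,u_n$ be one for $U=H_2(N)/\mathrm{torsion}$, which contains $\Lambda$.

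**Proposition 7.** *Every class of $U/\Lambda$ contains a subset sum of the $u_i$.*

*Proof.* For a spin$^c$ structure $\mathfrak s$ on $Z$, $N$ or $N'$, let $c(\mathfrak s)$ be the Poincaré dual of its first Chern class, modulo torsion. Recall that $H^2\cong H_2$ acts freely and transitively on spin$^c$ structures, with $c(\mathfrak s+y)=c(\mathfrak s)+2y$. In an orthonormal basis, the vectors $c(\mathfrak s)$ are exactly those with all coordinates odd [GS, §2.4].

Given $x\in U$, choose $\mathfrak s$ on $N$ with
$$c(\mathfrak s)=2x-\sum_iu_i .$$
Since $\Lambda$ is a direct summand of $\mathbb Z^E$, the restriction $H^2(Z)\to H^2(X)=\operatorname{Hom}(\Lambda,\mathbb Z)$ is onto. So some spin$^c$ structure $\mathfrak t$ on $Z$ agrees with $\mathfrak s$ on $X$.

By a *cut* we mean the sum of all edges between a vertex set and its complement, directed into the set. Cuts are orthogonal to $\Lambda$, so they restrict to zero in $H^2(X)$. Hence the agreement on $X$ is preserved by two moves:

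- adding a directed cycle to both $\mathfrak s$ and $\mathfrak t$;
- adding a cut to $\mathfrak t$ alone.

These moves change $x$ only within its class modulo $\Lambda$. Use them to minimize the norm of $z=c(\mathfrak t)$.

We claim that all entries of $z$ are $\pm1$. The argument is Minty's cycle-or-cut alternative [Mi]; compare [G1, §3]. Direct the edges so that all entries of $z$ are positive, and suppose that $z(e)\ge3$. Let $A$ be the set of vertices reachable by directed paths from the head of $e$.

If $A$ contains the tail of $e$, then $e$ lies on a directed cycle $y$. Otherwise, all edges between $A$ and its complement point into $A$, and they form a cut $y$ containing $e$. In both cases $y$ has entries in $\{0,1\}$ and $y(e)=1$. So $z-2y$ is shorter than $z$, a contradiction. This proves the claim.

The structures $\mathfrak t|_{X'}$ and $\mathfrak s|_R$ agree on $Y$, so they glue to a structure $\mathfrak s'$ on $N'$. In the orthogonal splitting above, $z=c(\mathfrak s)+c(\mathfrak s')$. Thus
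$$m=z\cdot z=c(\mathfrak s)\cdot c(\mathfrak s)+c(\mathfrak s')\cdot c(\mathfrak s').$$
The right side is a sum of $n+(m-n)$ odd squares, so each square is $1$. Hence $c(\mathfrak s)=\sum\pm u_i$, which says that $x$ is a subset sum. ∎

If $D$ has normalized determinant $1$, then $|U/\Lambda|=\sqrt{\det\Lambda}=2^n$. The $2^n$ subset sums therefore represent each class exactly once. This is (4), and the proof of the theorem is complete. ∎
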